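\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact entropic droplet barriers for a flexible random heteropolymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barrier confining a compact random heteropolymer to an equilibrium conformation is obtained exactly, without replicas, in the limit where the Kuhn length $a$ greatly exceeds the contact range $\sigma$. It solves a variational problem for the entropy of the chain strands that cross a molten region. Chain connectivity sets the surface tension. As the configurational entropy $s_c$ vanishes, the barrier approaches $(16\pi/3)\Sigma^3(a/\sigma)^3k_BT/s_c^2$, with $\Sigma$ a random walk constant. For a chain of $N$ monomers it saturates at order $(a/\sigma)N^{2/3}k_BT$. In this limit no structure in the interface can produce the Vogel-Fulcher law.
\end{abstract}
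\maketitle

How a finite-dimensional glass leaves a metastable state is a basic question for both supercooled liquids and misfolded proteins. In the random first order transition picture, a region melts because it has many other states available, and it pays a surface cost to do so~\cite{KW,KTW,BB}. A finite surface tension gives a barrier proportional to $(T-T_K)^{-2}$ above the Kauzmann temperature $T_K$. Wetting of the wall by further states has been argued to change this to the Vogel-Fulcher form $(T-T_K)^{-1}$~\cite{KTW}.

For the random heteropolymer~\cite{RHP}, Takada and Wolynes (TW) computed the droplet numerically~\cite{TW}. They used a Gaussian variational ansatz, one step of replica symmetry breaking, an interpolated local free energy and a square gradient term. Their surface tension comes entirely from the random contacts, and they left wetting open. Later calculations treated Kac spin glasses~\cite{Kac} and replica Landau theories, where further symmetry breaking in the wall was found to lower the tension~\cite{DSW}. These too rest on an ansatz for the saddle point. Capillarity arguments suggest barriers of order $N^{2/3}$ for proteins~\cite{FB,W97}, and Finkelstein and Badretdinov included the entropy of loops in the surface cost of a folding nucleus~\cite{FB}. We know of no exact calculation of a heteropolymer droplet barrier.

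Here we give one, with proof, for the lattice form of the TW model. The contacts remain of short range in three dimensions, and the small parameter is $\sigma/a$. All competing conformations are summed, so nothing is assumed about the shape or inner structure of the droplet. The leading surface tension turns out to be a term absent from the TW functional. As in TW, entanglements are ignored.

We measure lengths in units of $a$. The chain fills a periodic cube of side $\lambda\ge2$, which carries a cubic lattice of spacing $\sigma/a$. There are $M=(a/\sigma)^3$ sites per unit volume and $N=M\lambda^3$ in all. A conformation $r$ puts one monomer on each site, and monomers on adjacent sites are in contact. The Boltzmann distribution is
\begin{equation}
\pi(r)=\frac{w(r)e^{X(r)}}{Z},\qquad w(r)=\prod_{i=1}^{N-1}K(r_{i+1}-r_i),\qquad X(r)=\sum_{{\rm contacts}\ ij}X_{ij}.
\end{equation}
Here $K$ is the periodized standard Gaussian density. The $X_{ij}=-(b_{ij}-b_0)/k_BT$ are independent centered Gaussians of variance $J=(b/k_BT)^2$. The mean attraction and the three-body term are constants on a filled lattice. With $h=-\int K\ln K$, define
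\begin{equation}
s=\ln M-1+h,\qquad s_c=s-\tfrac32J=s\,(1-T_K^2/T^2),\qquad k_BT_K=b\sqrt{3/2s}.
\end{equation}
These are the chain entropy and the configurational entropy per monomer. We let $M\to\infty$ at fixed $\lambda$ and fixed $s_c>0$.

Following Franz and Parisi~\cite{FP}, draw a reference conformation $r$ from $\pi$. The molten volume $v(r,r')$ is the number of contacts of $r$ missing from $r'$, divided by $3M$. Put
\begin{equation}
\mathcal Z(v_1,v_2)=\sum_{r':\ v_1\le v(r,r')\le v_2}\pi(r')/\pi(r).
\end{equation}
The order parameter will be a local molten fraction $\phi(x)\in[0,1]$. Let $\psi=1-\phi$, and let $G_n=K\phi K\cdots\phi K$ be the product of integral operators with $n$ factors $\phi$. It propagates a strand of $n$ molten monomers between two frozen ones. Define
\begin{equation}
I[\phi]=-h\int\psi-\sum_{n\ge0}\iint\psi(x)\psi(y)\,G_n(x,y)\ln G_n(x,y)\,dx\,dy,\qquad U(v)=\min_{\int\phi=v}I[\phi].
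\label{I}
\end{equation}

\emph{Result I. For every $\lambda\ge2$, $s_c>0$ and $0\le v_1<v_2\le\lambda^3$,
\begin{equation}
-\frac1M\ln\mathcal Z(v_1,v_2)\ \longrightarrow\ \min_{v_1\le v\le v_2}\,[U(v)-s_cv]
\label{main}
\end{equation}
in probability over the quenched couplings and the choice of $r$.}

The barrier is therefore
\begin{equation}
F^\ddagger=k_BT\,M\Delta,\qquad \Delta=\max_v\,[U(v)-s_cv].
\end{equation}
It also bounds the escape time. Consider any Markov dynamics that preserves $\pi$ and changes $o(N)$ contacts per step. By stationarity, a trajectory started at $r$ lies in the window $[v_1,v_2]$ at a given step with probability at most $\mathcal Z(v_1,v_2)$. Hence, with probability tending to one, it needs at least $e^{M(\Delta-o(1))}$ steps to pass the maximizing volume.

Some properties of $I$ are needed first. Since $K$ is bounded above and below, $G_n\le C\exp(-cn\int\psi)$. Using $|G\ln G|\le C\sqrt G$, the terms with $n>n_0$ in Eq.~(\ref{I}) add up to at most $C/n_0$, uniformly in $\phi$. Each term is weakly continuous in $\phi$, so $I$ is too. Thus the minimum $U$ exists and is continuous. It is also the infimum of $I(S)=I[1_S]$ over sets of volume $|S|=v$, since their indicators are weakly dense.

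For a set $S$, start a Gaussian walk at $x\notin S$. Let $z_1,\dots,z_n$ be its steps in $S$ before it next lands outside, at $y=z_{n+1}$. Let $p_n(y)$ be the probability that $n$ successive steps from $y$ land in $S$, and put $\rho=G_n(x,y)/K(z_1-x)$. Integrating over $z_1,\dots,z_n$ gives $E_x\rho=E_xp_n(y)$. Therefore
\begin{equation}
I(S)=\int_{S^c}j_S(x)\,dx,\qquad j_S(x)=E_x[-\ln\rho]=E_x[\rho-\ln\rho-p_n(y)].
\label{j}
\end{equation}
The last integrand is at least $1-p_n(y)$, so $I\ge0$. We shall also use two sum rules, valid for $|S^c|>0$. The walk returns to $S^c$ with probability one, and $\int_{S^c}E_x[n+1]\,dx=\lambda^3$.

We now prove Result I. A set $S$ of $\#S=M|S|$ sites is identified with the union of its lattice cells. The tolerance $\epsilon>0$ is arbitrary. The positive constants $C,c,\gamma$ do not depend on $N$ and may change from line to line. An event is \emph{rare} if its probability is at most $e^{-cN/s}$. Gaussian concentration will be used in its standard form: an $L$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2L^2}$.

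Consider first the chain without disorder. Let $Z_0=\sum_rw(r)$ and $\mu=w/Z_0$, and let $P$ be the law of the free Gaussian walk on the lattice with a uniform start. Lattice sums of $K$ equal $M$ up to a factor exponentially close to one, which we drop. Fix the sites of some monomers, let the others range freely over a set $S'$, and take $D'\subset S'$. Split $S'$ into $O(N^{1/4})$ classes of diameter at most $N^{-1/12}$. We choose the classes so that $1_{D'}$, and a given function $f$ with boundedly many values, are constant on each. Once every free monomer is assigned a class, $w$ varies by at most a factor $\exp(CN^{11/12})$. The fraction of placements covering each site of $D'$ exactly once is then either zero or $\prod m!/m^m$, where $m$ runs over the sizes of the classes in $D'$. By Stirling's formula,
\begin{equation}
\frac{\text{weight with $D'$ covered exactly once}}{\text{unrestricted weight}}\le e^{-\#D'+N^{1-\gamma}}.
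\label{cover}
\end{equation}
The same holds within any event $\mathcal A$ determined by the values $f(r_i)$.

When $D'$ is the whole lattice, this ratio is $e^{-N+O(N^{1-\gamma})}$ for each assignment whose class populations equal the class sizes. The free walk mixes in a bounded number of steps, so with probability at least $1/2$ its populations are wrong by a total of at most $CN^{5/8}$. Reassigning that many monomers costs at most a factor $N^{CN^{5/8}}$ in weight and multiplicity. Hence
\begin{equation}
Z_0=M^Ne^{-N+O(N^{1-\gamma})},\qquad \mu(\mathcal A)\le e^{N^{1-\gamma}}P(\mathcal A).
\label{Z0}
\end{equation}
Hoeffding's inequality for uniformly ergodic chains~\cite{GO} now yields a \emph{frequency law}. The frequencies of words of bounded length in $f(r_1),f(r_2),\dots$ are within $\epsilon$ of their $P$-averages, except with $\mu$-probability $e^{-cN}$, uniformly in $f$. In particular $\ln w(r)=-hN+o(N)$.

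We also have an \emph{exchange bound}. Swapping two monomers changes at most four bonds, and so changes $w$ by a bounded factor. Given the occupants of $k$ sites, another site therefore holds a specified monomer with probability at most $C/(N-k)$.

Next we classify the competing conformations $r'$. Let $\Gamma$ be the set of lattice edges whose two occupants in $r$ are still in contact in $r'$. Let $D$ be the set of sites touched by $\Gamma$, and $S$ its complement. For $x\in D$, let $\tau x$ be the site in $r'$ of the monomer that was at $x$. We call $(\Gamma,\tau)$ a \emph{pattern}. A \emph{defect} is a site of $D$ together with one of its edges not in $\Gamma$. If there are $B$ defects, then
\begin{equation}
\#\Gamma=3\,\#D-B/2,\qquad v=|S|+B/6M.
\end{equation}

The set of defects determines $\Gamma$, by exploring outward from them, except that $B=0$ allows both the empty and the full graph. A connected set of between $2$ and $N/2$ sites has at least ten boundary edges. If it is too small to wrap around the cube, it meets at least five lattice lines and each contributes two. Otherwise the lattice isoperimetric inequality gives far more. So $\Gamma$ has at most $1+B/10$ components.

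The map $\tau$ is fixed by the image of one root in each component and by the \emph{frame} at each site, meaning the directions of the images of its edges. Call a site regular if all edges within distance two of it are in $\Gamma$. Near such a site $\tau$ sends unit squares to unit squares, so adjacent regular sites have the same frame. There are at most $CB$ irregular sites in $D$, and at most $CB+1$ clusters of regular sites. The frames can thus be chosen in at most $C^{B+1}$ ways, and a given defect set carries at most $C^{B+1}N^{1+B/10}$ patterns.

The contact energies of the reference conformation act on these patterns as a random field. We need the Imry-Ma estimate uniformly over all shapes, as in Refs.~\cite{IM}. Let $\xi_e$ be independent centered Gaussians of variance $J$ on the lattice edges. Write $\xi(\Gamma)$ for their sum over $\Gamma$ and $\xi_{\rm tot}$ for their total, and put
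\[
\Xi=\max_\Gamma\,[\xi(\Gamma)-sB/30].
\]
Give each site a charge equal to the sum of $\xi_e$ over its three positive edges. After subtracting the mean charge, solve the lattice Poisson equation for the electric field $V_e$. This field is Gaussian with variance at most $CJ$, because $\int d^3k/k^2$ converges at small $k$. Gauss's law expresses the subtracted charge in $D$ as a flux through defects, so
\[
\Xi\le|\xi_{\rm tot}|+2\sum_e\big(|V_e|+|\xi_e|-s/30\big)_+ .
\]
Since $J\le Cs$ and $s=\ln N+O(1)$, the mean of $\Xi$ is at most $N^{1-\gamma}$. Also $\Xi$ is a maximum of linear forms of variance at most $3NJ$, so $\Xi>\epsilon N$ is rare. For any variance $J=(2/3+o(1))s$, the pattern count now gives
\begin{equation}
\sum_{(\Gamma,\tau)}e^{\xi(\Gamma)-JB/4+sB/60}\le CN\,e^{\Xi}\big(1+N^{-1/61}\big)^{6N}\le e^{\Xi+N^{1-\gamma}},
\label{sum}
\end{equation}
where we used $\frac16-\frac1{30}-\frac1{60}-\frac1{10}=\frac1{60}$.

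Let $W(\tau)$ be the total weight $w$ of the conformations that place the monomers of $D$ as $\tau$ prescribes. Trivially $W(\tau)/w(r)\le C^Ne^{s\#S}$. We claim that, outside a rare set of $r$ drawn from $\mu$, all patterns with $B\le N/\sqrt s$ obey
\begin{equation}
\ln[W(\tau)/w(r)]\le s\,\#S-MI(S)+\epsilon N.
\label{W}
\end{equation}
Let $S'$ be the complement of $\tau D$. The monomers in $D$ cut the chain into strands, each with $n\ge0$ interior monomers and with ends $x,y\in D$ in $r$. By Eq.~(\ref{cover}),
\begin{equation}
W(\tau)\le e^{-\#S+N^{1-\gamma}}M^{\#S}\prod_{\rm strands}G_n^{S'}(\tau x,\tau y).
\label{strands}
\end{equation}
Strands with $n>n_0$ add at most $CN/n_0$ to the logarithm. For the others, lattice sums may be replaced by integrals, and $\ln G_n^{S'}$ may be raised to $\ln(G_n^{S'}+\theta)$ with a small $\theta>0$. This function is bounded and Lipschitz, uniformly in $S'$.

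Round the image of each root to a fixed fine grid. For $B\le N/\sqrt s$ there are only $e^{o(N)}$ choices of defects, frames and rounded roots. The frequency law thus holds for all of them at once, with $f(x)$ the grid cell of the rounded image for $x\in D$ and a blank for $x\in S$. Up to $\epsilon N$, the sum over short strands is then $M$ times
\begin{align*}
&\sum_{n\le n_0}\iint_{D\times D}G_n^S(x,y)\ln[G_n^{S'}(\tau x,\tau y)+\theta]\\
&\qquad\le\sum_{n\le n_0}\iint_{D\times D}\Big[G_n^S\ln G_n^S+G_n^{S'}(\tau x,\tau y)+\theta-G_n^S\Big],
\end{align*}
by $\ln t\le t-1$. Because $\tau$ preserves volume, the sum rules show that the $G_n^{S'}$ term is at most $|D|$ and that the subtracted term is at least $|D|-\lambda^3/n_0$. Taking $n_0$ large and then $\theta$ small, and using $\ln w=-hN+o(N)$, gives Eq.~(\ref{W}). Moving frozen fragments therefore gains nothing over leaving them in place.

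Equation~(\ref{W}) is sharp, again outside a rare set, when $\tau$ is the identity and $S$ is a fixed finite union of boxes with $0<|S|<\lambda^3$. Let $\omega$ be the list of occupants of $D$. Then $\mu(\omega)=W/Z_0$ and $P(\omega)=W_{\rm free}/\lambda^3M^N$, where $W_{\rm free}$ lets the other monomers range freely over $S$. By Eq.~(\ref{cover}), $\sum_\omega P(\omega)\le e^{-\#D+N^{1-\gamma}}$. Hence it is rare under $\mu$ that $\mu(\omega)<e^{\#D-\epsilon N}P(\omega)$, and otherwise $W\ge e^{-\#S-2\epsilon N}W_{\rm free}$. The frequency law evaluates the strand product $W_{\rm free}$. Long strands and the two chain ends do not matter, since they contain a small fraction of the monomers and $\ln G_n\ge-C(n+1)$. This proves the reverse inequality.

It follows that the Shannon entropy of $\omega$ is $s\,\#D+MI(S)+o(N)$. Entropy is submodular in $D$, and $I$ is continuous, so all measurable sets satisfy
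\begin{equation}
I(S_1\cup S_2)+I(S_1\cap S_2)\le I(S_1)+I(S_2).
\label{sub}
\end{equation}

We now include the disorder, at first in the planted ensemble $Q$~\cite{plant}. There $r$ is drawn from $\mu$, and $X_{ij}$ is an independent centered Gaussian $X^0_{ij}$, increased by $J$ if $ij$ is a contact of $r$. The density of $Q$ relative to the true joint law is $Z/\overline Z$, where $\overline Z=Z_0e^{3NJ/2}$ is the disorder average. Let $\xi_e$ be the value of $X^0$ on the contact at edge $e$. Averaging over all the other couplings gives
\begin{equation}
\big\langle e^{X(r')-X(r)}\big\rangle=\exp\big[-\tfrac32J\,\#S-JB/4+\xi(\Gamma)-\xi_{\rm tot}\big].
\end{equation}
Multiply by $W(\tau)/w(r)$ and sum using Eqs.~(\ref{sum}) and (\ref{W}). Patterns with $B>N/\sqrt s$ are negligible, since the spare factor $e^{-sB/60}$ overwhelms $C^N$. For the rest, $v=|S|+o(1)$. Markov's inequality then shows that, outside a $Q$-rare event,
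\begin{equation}
\ln\mathcal Z(v_1,v_2)\le-M\min_{[v_1,v_2]}[U(v)-s_cv]+\epsilon N.
\label{upper}
\end{equation}

To pass to the true ensemble we combine a truncated second moment with concentration, a device due to Frieze~\cite{Frieze}. Suppose that $Z\le e^{N^{1-\gamma}}\overline Z$ with $Q$-probability at least $1/2$. Since $Q(Z<\overline Z/4)\le1/4$, the true probability of $Z\ge\overline Z/4$ is at least $e^{-N^{1-\gamma}}/4$. As $\ln Z$ has Lipschitz constant at most $\sqrt{3NJ}$, concentration gives, with a smaller $\gamma$,
\begin{equation}
\ln Z\ge\ln\overline Z-N^{1-\gamma}
\label{ann}
\end{equation}
both on average and with true probability tending to one. Every $Q$-rare event then has vanishing true probability.

To check the supposition, write $\mu(\tau)=W(\tau)/Z_0$. The same partial average gives
\begin{equation}
\langle Z\rangle/\overline Z\le\sum_{(\Gamma,\tau)}\mu(\tau)\,e^{3J\#D/2}\,e^{\xi(\Gamma)-JB/4}.
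\label{second}
\end{equation}
By Eq.~(\ref{sum}) and Markov's inequality, it suffices to bound $\mu(\tau)e^{3J\#D/2}$ by $e^{sB/60+N^{1-\gamma}}$, either simultaneously for typical $r$ or on average over $r$. For $\#D\ge\epsilon_0N$ and $B\le N/\sqrt s$, Eq.~(\ref{W}) and $I\ge0$ give the bound $e^{-s_c\#D+\epsilon N}\le1$, on choosing $\epsilon\le s_c\epsilon_0$. For larger $B$ the trivial bound $C^N$ is enough.

For $m=\#D<\epsilon_0N$, enlarge $S'$ to the whole lattice in the strand product of Eq.~(\ref{strands}). The $g$-step kernel is at most $\lambda^{-3}(1+Ce^{-cg})$, so
\[
\mu(\tau)\le e^{N^{1-\gamma}}(e/N)^m\exp\Big(C\sum_ge^{-cg}\Big),
\]
where $g$ runs over the gaps in sequence between successive occupants of $D$. Reveal these occupants one site at a time. A new one, at sequence distance $d$ from the nearest earlier one, raises the sum by at most $2e^{-cd}$. By the exchange bound, each value of $d$ has conditional probability at most $Cm/N$. The last exponential thus has mean at most $e^{Cm^2/N}$, which is at most $e^{s_cm}$ for small $\epsilon_0$. Finally $e/N\le e^{-s}$, because $h\le\ln\lambda^3$. This proves the supposition, and with it Eq.~(\ref{ann}).

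It remains to bound $\mathcal Z$ from below. Take a finite union of boxes $S$ with $v_1<|S|<v_2$, and fix $r$. Condition $\mu$ to agree with $r$ outside $S$. The exchange argument within $S$ shows that any $k$ prescribed placements have probability at most $(C/N)^k$. Any $\epsilon N$ edges include $\epsilon N/11$ disjoint ones, so the probability of retaining $\epsilon N$ contacts of $r$ inside $S$ is at most $2^{3N}(C/N)^{\epsilon N/11}$. Let $\nu$ be the conditioned measure with this event removed and the remainder normalized. For small $\epsilon$, it is supported in the window $[v_1,v_2]$.

Let $X^0_S(r')$ be the sum of $X^0$ over the $N_S=3\#S-O(N^{2/3})$ contacts inside $S$, and define
\[
\Phi(\kappa)=\overline{\ln\textstyle\sum_{r'}\nu(r')e^{\kappa X_S^0(r')}}\le\kappa^2JN_S/2 .
\]
Take $\kappa_0=1-s^{-2/3}$. Equation~(\ref{second}) applies to this partition function, with $\nu$ for $\mu$, variance $\kappa_0^2J$, and $\Gamma$ restricted to edges inside $S$. Now $\nu(\tau)\le2(C/N)^{\#D}$ and $\frac32\kappa_0^2J\le\ln N-s^{1/3}$, so the required bound is immediate. Equation~(\ref{ann}) gives $\Phi(\kappa_0)\ge\kappa_0^2JN_S/2-N^{1-\gamma}$. By convexity,
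\begin{equation}
\Phi(1)\ge2\Phi(\kappa_0)-\Phi(2\kappa_0-1)\ge\tfrac32J\,\#S-O(Ns^{-1/3}).
\label{freeze}
\end{equation}
Even if the droplet interior freezes again, the loss is only $o(N)$.

Contacts across the wall involve independent centered couplings, which cannot lower this average, by Jensen's inequality. Planting only increases the couplings, and by concentration a downward deviation of $\epsilon N$ is rare. In $r$ itself, the contacts touching $S$ sum to $3J\#S$ within $\epsilon N$, outside a rare event. Together with the reverse of Eq.~(\ref{W}), these facts give
\[
\ln\mathcal Z(v_1,v_2)\ge M[s_c|S|-I(S)]-C\epsilon N
\]
outside a $Q$-rare event. Optimizing over $S$ matches Eq.~(\ref{upper}), and Eq.~(\ref{ann}) transfers both bounds to the true ensemble. This proves Result I.

The uniform transition studied by TW corresponds to constant $\phi$. If $h_n$ is the entropy of the $n$-step kernel, then
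\begin{equation}
I/\lambda^3=-\phi\ln\phi+(1-\phi)^2\sum_{n\ge1}\phi^n(h_{n+1}-h),
\end{equation}
so this route has an extensive barrier. No route is free of a barrier. For small $|S|=v$, strands with $n=1$ have total measure at least $v/2$ and have $\rho\le Cv$. Equation~(\ref{j}) then gives $U(v)\ge(v/2)\ln(c/v)$, so $\Delta>0$ for every $s_c$.

Large droplets are governed by a flat wall. For a half-space $H$ in $\mathbb R^3$, let $j_H(t)$ be the density in Eq.~(\ref{j}) at distance $t$ outside $H$, and define
\begin{equation}
\Sigma=\int_0^\infty j_H(t)\,dt=\Sigma_\perp+\frac1{\sqrt{2\pi}}\sum_{n\ge1}\frac{\ln(1+1/n)}{\sqrt n}>0.86 .
\label{Sigma}
\end{equation}
Here $\Sigma_\perp\ge0$ is the same integral for a one-dimensional walk. To obtain the series, note that the two directions along the wall contribute $\ln(n+1)$ per strand. For a one-dimensional walk $Y_k$ from the origin, Kac's identity reads $E\max_{0\le k\le n}Y_k=\sum_{k=1}^nE(Y_k)_+/k$~\cite{MKac}. The measure per unit area of strands of length at least $n$ is therefore
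\begin{equation}
E\Big(\min_{1\le k\le n}Y_k\Big)_+=E\max_{0\le k\le n}Y_k-E\max_{0\le k\le n-1}Y_k=\frac1{\sqrt{2\pi n}},
\label{flux}
\end{equation}
and summation by parts gives Eq.~(\ref{Sigma}).

\emph{Result II. The constant $\Sigma$ is finite. If $s_c\to0$ and $\lambda s_c\to\infty$, then
\begin{equation}
\Delta=(1+o(1))\,\frac{16\pi\Sigma^3}{3s_c^2},
\label{barrier}
\end{equation}
and the critical volume is asymptotically that of a ball of radius $2\Sigma/s_c$. If $\lambda\to\infty$ with $\lambda s_c$ bounded, then $c\lambda^2\le\Delta\le C\lambda^2$.}

In the proof, constants no longer depend on $\lambda$. For an upper bound, let $S$ be a ball of radius $R\le\lambda/4$. Let $x$ be at distance $t$ from it, and let $H$ be the half-space containing the ball and tangent to it at the point nearest $x$. Only $n\ge1$ contributes to $j_S$. With $g=e^{-t}(n+1)^{-5}e^{-|x-y|/(n+1)}$, write
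\[
-\ln\rho=\ln(g/G_n)+\ln[K(z_1-x)/g].
\]
The first term contributes $G_n\ln(g/G_n)\le g$ to the integrand. This bound is summable over $n$ and integrable over $y$ and $t$, including the area factor $(1+t/R)^2\le(1+t)^2$. The reverse Fatou lemma therefore applies to it as $R\to\infty$.

For the second term, strands containing a step longer than $\lambda/4$ have total measure at most $\lambda^3e^{-c\lambda^2}$. On them the term is at most $C\lambda+5\ln(n+1)$, so they are negligible by the sum rule for $n+1$. Any other strand stays in one copy of the ball, and so has $n\le n_H$, the length of the strand of the same walk in $H$. On such strands the second term is bounded in absolute value by
\[
C+|z_1-x|^2+t+5\ln(1+n_H)+\sup_k|z_k-x|/k .
\]
On the event $z_1\in H$ this is integrable against $(1+t)^2dt$, by Eq.~(\ref{flux}), Gaussian tails and the Schwarz inequality. Dominated convergence applies, and the same bounds show that $\Sigma<\infty$. Thus
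\begin{equation}
U(\tfrac43\pi R^3)\le(1+\epsilon)\,4\pi\Sigma R^2+C_\epsilon\quad(R\le\lambda/4),\qquad U(v)\le C\lambda^2\quad(\text{all }v).
\label{Uup}
\end{equation}
The second bound follows from Eq.~(\ref{sub}), by growing in turn a bounded number of balls of radius up to $\lambda/4$ until they cover the cube.

The lower bound must hold for sets of any roughness. By Eq.~(\ref{j}) and the symmetry of $K$,
\begin{equation}
I(S)\ge\int_{S^c}\sum_{n\ge1}(p_n-p_{n+1})(1-p_n)\,dy\ge c\int_{S^c}p_1\,dy .
\label{coer}
\end{equation}
The second inequality holds pointwise. If $p_1\le1/2$, the sum is at least $p_1/2$. Otherwise let $m$ be the last index with $p_m>1/2$. If $p_{m+1}\ge1/4$, the later terms give at least $1/8$. If not, H\"older's inequality for Gaussians of variances $m$ and $m+1$ gives
\[
\tfrac14\le p_m-p_{m+1}\le\Pr(z_{m+1}\notin S)\le C\Pr(z_m\notin S)^{1/3}\le C(1-p_m)^{1/3},
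\]
so the $m$th term is at least $c$. Now $\int|1_S(x+z)-1_S(x)|\,dx$ is subadditive in $z$, and Eq.~(\ref{coer}) controls its average over $|z|\le1$. It is therefore at most $C(1+|z|)I(S)$ for every $z$.

Let $u$ be the convolution of $1_S$ with a smooth probability density of range $\ell\ge1$. Then $|\nabla\nabla u|\le C/\ell^2$ and $\int|u-1_S|\le C\ell I(S)$. We use the convexity that comes with submodularity~\cite{Lovasz}. Given $k$ translates of $S$, repeatedly replace a pair by its union and intersection. This sorts them into the level sets of their summed indicators, and by Eq.~(\ref{sub}) it does not increase the total of $I$. Dividing by $k$ and passing to the limit,
\begin{equation}
I(S)\ge\int_0^1I(\{u>t\})\,dt=\int dx\int_{u(x)}^\infty j_{\{u>t\}}(x)\,dt .
\label{level}
\end{equation}
Suppose $|\nabla u(x)|\ge\epsilon^2/\ell$, and put $t=u(x)+t'|\nabla u(x)|$. As $\ell\to\infty$, the set $\{u>t\}$ seen from $x$ converges locally to a half-space at distance $t'$, uniformly over such $u$ and $x$. The last integrand in Eq.~(\ref{j}) is nonnegative, so Fatou's lemma applies. For $\ell$ large enough, depending only on $\epsilon$, the inner integral in Eq.~(\ref{level}) is thus at least $(1-\epsilon)\Sigma|\nabla u(x)|$.

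Fix this $\ell$, and let $|S|=v$ be large but small compared with $\lambda^3$. We may assume $I(S)\le Cv^{2/3}$, since otherwise the bound below is trivial. The layer $\epsilon<u<1-\epsilon$ then has volume at most $C\ell v^{2/3}/\epsilon$, and the corresponding level sets have volume $v(1+o(1))$. The part of the layer with $|\nabla u|<\epsilon^2/\ell$ contributes at most $C\epsilon v^{2/3}$ to $\int|\nabla u|$. A set filling a small enough fraction of a flat torus obeys the Euclidean isoperimetric inequality up to a factor $1-\epsilon$~\cite{BM}. The coarea formula and Eq.~(\ref{level}) therefore give
\begin{equation}
U(v)\ge(1-C\epsilon)\,\Sigma\,(36\pi v^2)^{1/3}\qquad\text{for } v_0(\epsilon)\le v\le\alpha(\epsilon)\lambda^3,
\label{Ulow}
\end{equation}
with some $v_0<\infty$ and $\alpha>0$.

If $\lambda s_c\to\infty$, Eq.~(\ref{Uup}) makes $U-s_cv$ negative for all volumes of order $\lambda^3$. Equations~(\ref{Uup}) and (\ref{Ulow}) then reduce the problem to maximizing $4\pi\Sigma R^2-\frac43\pi s_cR^3$, which gives Eq.~(\ref{barrier}) and the critical volume. If $\lambda s_c$ is bounded, take $v$ to be a small fixed fraction of $\lambda^3$ in Eq.~(\ref{Ulow}), and use $U\le C\lambda^2$. This proves Result II.

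In physical units the surface tension is $\Sigma k_BTa/\sigma^3$ and the critical radius is $2\Sigma a/s_c$, where $s_c\simeq2s(T-T_K)/T_K$. The tension is the entropy lost because the frozen exterior fixes the length and both ends of every strand in the droplet. The contact tension retained by TW is of order $Jk_BT/\sigma^2$, which is smaller by a factor of order $(\sigma/a)\ln(a/\sigma)$. For $N\gg(a/\sigma)^3s_c^{-3}$, the barrier is independent of $N$ to leading order and grows as $(T-T_K)^{-2}$. Closer to $T_K$ it saturates at order $(a/\sigma)N^{2/3}k_BT$, well below the extensive barrier of the uniform route. Rough walls, displaced fragments and further freezing inside the droplet are all included in $\mathcal Z$. In this limit they change neither the exponent nor the coefficient, so the wetting sought by TW does not occur.

The order of limits restricts these conclusions. We take $a/\sigma\to\infty$ first, at fixed $s_c$, which places $T$ within a relative distance of order $1/\ln(a/\sigma)$ of $T_K$. We have not treated $s_c\to0$ at fixed $a/\sigma$, and we have no error estimate for the value $a\simeq\sigma$ that TW used for proteins. The periodic cube omits the free surface of a real globule. Finally, the static barrier is exact but gives only a lower bound on the escape time. Whether a local dynamics attains it remains open.

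\end{document}
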